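\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem*{cond}{Condition $(\mathrm C_\beta)$}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[2]{\par\medskip\noindent\underline{\textbf{Step #1:} #2.}\par\smallskip\noindent}

\title[Breakdown of universality for random periodic signals]{On the breakdown of universality for the \\ zeros of random periodic signals}
\author{Claude}
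\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the first order asymptotics of the number of zeros of $S_n(t)=\sum_{k=1}^n a_kf(kt)$, where $f$ is a centered periodic function and the coefficients $a_k$ are i.i.d., centered, with unit variance, and otherwise arbitrary. If $f$ is of class $C^2$, the number of zeros obeys a weak law of large numbers with a universal linear rate. If $f$ is piecewise smooth with cusps of type $|x|^\beta$, a phase transition occurs: the number of zeros is asymptotic to a constant times $n$, $n\sqrt{\log n}$ or $n^{3/2-\beta}$, according to whether $\beta>1/2$, $\beta=1/2$ or $\beta<1/2$, and the constant is universal if and only if $\beta\ge 1/2$. Below the threshold it is a mean over random affine lattices. No finite number of moments of $a_1$ determines it, and as $f$ varies these constants determine the whole law of $|a_1|$. The proofs use neither analyticity nor any a priori bound on the number of zeros, and they cover discrete coefficients.
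\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section[Introduction]{Introduction and statement of the results}

A guiding principle in the study of random nodal sets is that a long linear combination of oscillating functions, with independent coefficients of finite variance, has about as many zeros as if the coefficients were Gaussian. This article asks how much regularity the principle needs, and what replaces it when that regularity is missing.

\subsection{Universality of nodal counts and the role of regularity}

The model case is that of random trigonometric polynomials of degree $n$. Their expected number of zeros over a period is asymptotic to $2n/\sqrt3$, for Gaussian coefficients \cite{Dun66} and for all centered i.i.d. coefficients of finite variance \cite{Fla17}. Local and almost sure versions are proved in \cite{IKM16,AP21}, and general frameworks for random analytic functions are developed in \cite{TV15,NV22}. The law of the coefficients becomes visible only at second order \cite{BCP19,DNN22}, or when their variance is infinite \cite{AMPP26}.

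To test whether analyticity matters, Angst and Poly \cite{AP19} replaced the cosine by a general periodic wave form $f$. They proved that the number of zeros of $\sum_{k\le n}a_kf(kt)$ in an interval of size $1/n$ has a universal limit law when $f$ is $C^2$ and, under further assumptions, when $f$ is $C^{1+\alpha}$ or piecewise linear. At the global scale, Angst, Pautrel and Poly \cite{APP26} recently obtained the universality of the expected number of zeros when $f$ is piecewise polynomial and of class $C^7$, and $a_1$ has a third moment. They identify two obstacles to going further. One needs an a priori bound on the number of zeros, which is why $f$ is piecewise polynomial, and one needs anti-concentration estimates, which they ask to derive under minimal regularity. In both papers $f$ belongs to the Sobolev space $H^1$.

Two questions therefore remain. Does global universality hold under a plain finite regularity assumption, when the number of zeros may well be infinite? And where does universality stop? We answer the first one for $C^2$ wave forms, and the second one for piecewise smooth wave forms with power singularities.

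\subsection{The model and the main results}

Since the arguments are partly arithmetic, we take the period equal to one and set $\T=\R/\Z$. In the whole paper, $f:\T\to\R$ is continuous, with
\[
\int_\T f=0,\qquad \sigma:=\|f\|_2>0,
\]
and $(a_k)_{k\ge1}$ is an i.i.d. sequence with law $\mu$, such that $\E a_1=0$ and $\E a_1^2=1$. For a compact interval $I\subset[0,1]$ of positive length, we set
\[
S_n(t):=\sum_{k=1}^na_kf(kt),\qquad \cN_n(I):=\operatorname{Card}\{t\in I:\ S_n(t)=0\}.
\]
Our first result is the global counterpart of the $C^2$ case of \cite{AP19}.

\begin{thm}\label{thm.C2}
Suppose that $f$ is of class $C^2$. Let $\cE$ be the finite set of reduced fractions $p/q\in[0,1]$ such that $f$ vanishes on $\frac1q\Z$; it is empty if $f(0)\ne0$. Then, for every law $\mu$ and every $I$ disjoint from $\cE$,
\[
\frac{\cN_n(I)}{n}\xrightarrow[n\to\infty]{\P}\frac{\|f'\|_2}{\pi\sqrt3\,\sigma}\,|I|.
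\]
\end{thm}

We now allow $f$ to have singularities, whose strength is measured by an exponent $\beta\in(0,1)$.

\begin{cond}
There is a non-empty finite set $\Sigma=\{x_1,\dots,x_s\}\subset\T$ such that, with $d(x):=\operatorname{dist}(x,\Sigma)$:
\begin{enumerate}[label=\alph*)]
\item $f$ is $C^\infty$ on $\T\setminus\Sigma$, and on at least one component of this set it is not a polynomial;
\item $|f''(x)|\le C\,d(x)^{\beta-2}$ for $x\notin\Sigma$;
\item if $\beta\le1/2$, the limits $c_i^\pm:=\lim_{y\downarrow0}y^{1-\beta}f'(x_i\pm y)$ exist and are not all zero.
\end{enumerate}
\end{cond}

Under this condition, $|f'|\le Cd^{\beta-1}$, the function $f$ is $\beta$-H\"older, and $f\in H^1$ if and only if $\beta>1/2$. Corners, or no singularity at all, fall under the case $\beta>1/2$. We call $f$ \emph{non-flat at the origin} if for every $m\geq1$ there is $K$ such that $|y|^K\le|f^{(m)}(y)|\le|y|^{-K}$ for all small $y\ne0$. A typical example, non-flat and non-zero at the origin, is $|\sin\pi x|^\beta$ minus its mean.

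For $\beta<1/2$, the limit involves the following random lattices. Let $(u,u',w)$ have density $6/(\pi^2uu')$ on $\mathcal T\times[0,1]$, where $\mathcal T:=\{(u,u')\in(0,1]^2:u+u'>1\}$. The vectors
\[
\mathbf v:=\Big(\frac{w}{u'},\,u\Big),\qquad \mathbf v':=\Big(-\frac{1-w}{u},\,u'\Big)
\]
span a unimodular lattice, which is in fact Haar distributed \cite{AC14}. Write $\mathbf x=(x_1,\dots,x_s)$, and let $\lambda$ be the limit law of $(q\mathbf x,q'\mathbf x)\in\T^s\times\T^s$ when $(q,q')$ is uniform among the coprime pairs in $[1,n]^2$ (see Lemma \ref{lem.farey}). Take $(\zeta,\zeta')$ with law $\lambda$, independent of $(u,u',w)$, and set
\begin{equation}\label{eq.Xi}
\Lambda_i:=(\Z-\zeta'_i)\mathbf v+(\Z+\zeta_i)\mathbf v',\qquad
\Xi:=\sum_{i=1}^s\ \sum_{\substack{(x,y)\in\Lambda_i\\0<y\le1}}a_{i,x,y}\;y\,\psi_i(x).
\end{equation}
Here $\psi_i(\pm x):=c_i^\pm x^{\beta-1}$ for $x>0$ and, given the lattices, the $a_{i,x,y}$ are independent with law $\mu$. We will see that the series converges in $L^1$. The main result of the paper is the following.

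\begin{thm}\label{thm.main}
Suppose that $f$ satisfies $(\mathrm C_\beta)$. There is a finite set $\cE$ of rationals, which does not depend on $\mu$ and is empty if $f$ is non-flat and non-zero at the origin, such that for every law $\mu$ and every $I$ disjoint from $\cE$,
\[
\frac{\cN_n(I)}{r_n}\xrightarrow[n\to\infty]{\P}\kappa(f,\mu)\,|I|,
\]
where $0<\kappa(f,\mu)<\infty$ and, with $\Theta:=\sum_i\big((c_i^+)^2+(c_i^-)^2\big)$,
\[
\renewcommand{\arraystretch}{2}
\begin{array}{lll}
r_n=n, & \kappa(f,\mu)=\dfrac{\|f'\|_2}{\pi\sqrt3\,\sigma} & \text{if }\beta>1/2,\\
r_n=n\sqrt{\log n},\quad & \kappa(f,\mu)=\dfrac{\sqrt\Theta}{\pi\sqrt3\,\sigma}\quad & \text{if }\beta=1/2,\\
r_n=n^{3/2-\beta}, & \kappa(f,\mu)=\dfrac{\E|\Xi|}{\sqrt{2\pi}\,\sigma} & \text{if }\beta<1/2.
\end{array}
\]
If $\mu$ has a bounded density, the convergence also holds in $L^1$.
\end{thm}

Universality thus survives up to and including the critical exponent, where $f$ has already left $H^1$. Beyond it, universality fails for every wave form, and it cannot be restored by matching moments.

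\begin{thm}\label{thm.nonuniv}
Let $\beta<1/2$ and let $f$ satisfy $(\mathrm C_\beta)$.
\begin{enumerate}[label=\roman*)]
\item We have $\kappa(f,\mu)\le C_f\,(\E|a_1|)^{1-2\beta}$. In particular $\inf_\mu\kappa(f,\mu)=0$.
\item For every $M$, there is a symmetric law $\mu$, with a smooth bounded density and Gaussian tails, which has the same first $M$ moments as the standard Gaussian law $\mu_{\rm G}$ and satisfies $\kappa(f,\mu)<\kappa(f,\mu_{\rm G})$.
\end{enumerate}
Moreover, the family of the constants $\kappa(f,\mu)$, for all $\beta<1/2$ and all such $f$, determines the law of $|a_1|$.
\end{thm}

\begin{rmk}
An exceptional set $\cE$ is needed in general: if $f$ vanishes near the origin, so does $S_n$. Convergence in mean also fails in general, since $S_n\equiv0$ with positive probability when $\mu$ charges zero. Theorem \ref{thm.C2} is a statement in probability, so it does not formally contain the result in mean of \cite{APP26}. We do not treat discontinuous wave forms, piecewise linear ones, or general wave forms of class $C^{1+\alpha}$.
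\end{rmk}

The three regimes of Theorem \ref{thm.main} come from a single asymptotic Rice formula,
\begin{equation}\label{eq.rice}
\cN_n(I)\sim\frac{1}{\sigma\sqrt{2\pi n}}\int_I\E|S_n'(t)|\,dt .
\end{equation}
The value $S_n(t)$ is always asymptotically Gaussian. When $\beta<1/2$, however, the slope $S_n'(t)$ is dominated by the few indices $k$ for which $kt$ falls within $O(1/n)$ of a cusp, and it remembers their coefficients. An elementary ancestor of this effect is the factor $\E|a_1|$ in the number of sign changes of a random walk \cite{Chu50}.

Two of our tools have a history. The use of finite differences to get anti-concentration at polynomial scales goes back to Konyagin and Schlag \cite{KS99}, and was developed in \cite{CN21,DNN22} for trigonometric polynomials. Limit laws for sums of singular functions along rotations, and their description by random lattices, appear in \cite{SU08,DF20}. We use the Farey coordinates of \cite{BCZ01,AC14}.

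Section \ref{sec.anti} contains the anti-concentration estimates, and Section \ref{sec.C2} proves Theorem \ref{thm.C2}. The right-hand side of \eqref{eq.rice} is evaluated in Section \ref{sec.var} and the formula itself is established in Section \ref{sec.zeros}, which completes the proof of Theorem \ref{thm.main}. Theorem \ref{thm.nonuniv} is proved in Section \ref{sec.law}. Two technical lemmas are deferred to Appendix \ref{app}.

\section{Anti-concentration estimates}\label{sec.anti}

The letters $C,c$ denote positive constants which may change from line to line and do not depend on $n$, which is always assumed large. We write $\|x\|$ for the distance from $x$ to $\Z$, $e(x):=e^{2\pi ix}$, and $|z|$, $|z|_\infty$ for the Euclidean and sup norms of a vector. The centered Gaussian density of variance $v$ is $\gamma_v$, and $\varphi$ is the characteristic function of $a_1$. For $J\subset\{1,\dots,n\}$ we set $S_J(t):=\sum_{k\in J}a_kf(kt)$. A \emph{window} is an interval of length at most $1/n$.

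We will use two classical consequences of the Marcinkiewicz--Zygmund inequality and of Lindeberg's theorem \cite{Pet95}:
\begin{equation}\label{eq.khin}
c|z|\le\E|\langle a,z\rangle|\le|z|,\qquad \frac{\E|\langle a,z\rangle|}{|z|}\to\sqrt{\frac2\pi}\quad\text{as}\quad\frac{|z|_\infty}{|z|}\to0 .
\end{equation}

\subsection{General tools}

Let $\cQ(X,\delta):=\sup_x\P(|X-x|\le\delta)$. This quantity can only decrease when an independent variable is added to $X$.

\begin{lma}\label{lem.fourier}
There are $b>1$ and $c>0$, depending only on $\mu$, such that for all $z\in\R^n$
\begin{equation}\label{eq.cf}
|\E\,e(\langle a,z\rangle)|\le\exp\Big(-c\inf_{1/b\le\xi\le b}\sum_k\|\xi z_k\|^2\Big).
\end{equation}
Consequently, if $\sum_k\|\xi z_k\|^2\ge L\min(\xi^2,1)$ for all $|\xi|\le bT$, then for all $\delta\ge0$
\begin{equation}\label{eq.esseen}
\cQ(\langle a,z\rangle,\delta)\le C\,(\delta+T^{-1})\,(L^{-1/2}+Te^{-cL}).
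\end{equation}
In particular, if $M$ of the $|z_k|$ lie in a fixed compact subset of $(0,\infty)$, then
\begin{equation}\label{eq.KR}
\cQ(\langle a,z\rangle,\delta)\le C(1+\delta)M^{-1/2}.
\end{equation}
\end{lma}

\begin{proof}
With $\tilde a:=a_1-a_2$, we have $|\E e(a_1x)|^2=\E\cos(2\pi\tilde ax)\le1-8\,\E\|\tilde ax\|^2$. Choosing $b$ such that $\P(1/b\le|\tilde a|\le b)>0$ gives \eqref{eq.cf}. Esseen's inequality \cite{Pet95} states that $\cQ(X,\delta')\le C\delta'\int_{|\xi|\le1/\delta'}|\E e(\xi X)|d\xi$, and \eqref{eq.esseen} follows with $\delta'=\delta+1/T$. For \eqref{eq.KR}, keep only the $M$ given terms and take for $T$ a small constant.
\end{proof}

Lower bounds for $\sum_k\|\xi z_k\|^2$ will come from finite differences. For real numbers $z_0,\dots,z_m$, let $\nabla^mz:=\sum_i(-1)^{m-i}\binom miz_i$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq.diff}
|\nabla^mz|\le1/2\quad\Longrightarrow\quad\sum_{i=0}^m\|z_i\|^2\ge4^{-m}|\nabla^mz|^2.
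\end{equation}
If $z_i=F(x+i\theta)$ with $F$ of class $C^m$, then $\nabla^mz=\theta^mF^{(m)}(x')$ for some $x'$ between $x$ and $x+m\theta$.

The next lemma allows the radius of the small ball to depend on the coefficients.

\begin{lma}\label{lem.split}
Suppose that $J_1,J_2$ are disjoint and that $\cQ(S_{J_i}(t),\delta)\le L(\delta+\delta_0)$ for $i=1,2$ and all $\delta\ge0$. Then, for every seminorm $\mathsf N$ on $\R^n$,
\[
\P\big(|S_n(t)|\le\mathsf N(a)\big)\le4L\big(\E\,\mathsf N(a)+\delta_0\big).
\]
\end{lma}

\begin{proof}
On this event, $|S_n(t)|$ is at most $2\mathsf N(a\one_{J_1})$ or at most $2\mathsf N(a\one_{J_1^c})$. In the first case condition on the coefficients outside $J_2$, and in the second case on those outside $J_1$. Conclude with Jensen's inequality, which gives $\E\,\mathsf N(a\one_J)\le\E\,\mathsf N(a)$ for every $J$.
\end{proof}

\subsection{A local limit theorem at generic points}

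Fix $0<\eps\le1/10$ and let $D\in\{1,2\}$. We call $\mathbf t\in\T^D$ \emph{generic} if
\[
\|\mathbf p\cdot\mathbf t\|\ge n^{\eps-1}\quad\text{for all }\mathbf p\in\Z^D\text{ with }0<|\mathbf p|_\infty\le n^\eps.
\]
We record two properties.
\begin{enumerate}[label=(G\arabic*)]
\item The non-generic points of $\T$ are covered by $O(n^{2\eps})$ windows. If $t$ is generic, the points $t'$ such that $(t,t')$ is not generic are covered by $O(n^{3\eps})$ windows. Indeed, for $1\le q\le n^\eps$ and $x\in\R$, the set $\{t':\|qt'+x\|<n^{\eps-1}\}$ is covered by $O(n^\eps)$ windows.
\item If $\mathbf t$ is generic and $J$ is an interval of at least $cn$ integers, the discrepancy of $(k\mathbf t)_{k\in J}$ is $O(n^{-\eps}\log^2n)$. This is the Erd\H os--Tur\'an--Koksma inequality \cite{KN74}, since $|\sum_{k\in J}e(k\mathbf p\cdot\mathbf t)|\le n^{1-\eps}$. In particular, $n^{-1}\sum_{k\le n}F(k/n,k\mathbf t)\to\int F$ for continuous $F$, uniformly in generic $\mathbf t$.
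\end{enumerate}

\begin{prop}\label{prop.llt}
Assume $(\mathrm C_\beta)$ and fix $\eta,A>0$. Uniformly in generic $\mathbf t\in\T^D$, in intervals $J\subset\{1,\dots,n\}$ with $|J|\ge\eta n$, and in boxes $U\subset\R^D$,
\[
\P\big((S_J(t_i))_{i\le D}\in U\big)=\int_U\Big(\prod_{i\le D}\gamma_{\sigma^2|J|}(y_i)+o(n^{-D/2})\Big)dy+O(n^{-A}).
\]
If $\mu$ has a bounded density and $D=1$, the term $O(n^{-A})$ can be omitted.
\end{prop}

\begin{proof}
For $\xi\in\R^D$ put $z_k:=\sum_i\xi_if(kt_i)$. We first show that
\begin{equation}\label{eq.cramer}
\sum_{k\in J}\|z_k\|^2\ge cn\min(|\xi|^2,1)\qquad\text{for }|\xi|\le n^{A+2}.
\end{equation}
Take $D=2$ and $|\xi_1|\ge|\xi_2|$; for $D=1$, ignore the second coordinate. Choose $m>4(A+2)/\eps$. By a), there is an interval $\mathcal G$ disjoint from $\Sigma$ on which $0<c_1\le|f^{(m)}|\le c_2$. Let $\theta:=\theta_0\min(1,|\xi|^{-1/m})$, where $\theta_0$ is a small constant. The box $[\theta,2\theta]\times[0,c_1\theta/(2c_2)]$ has area at least $cn^{-\eps/2}$. By (G2), it contains $\ell\mathbf t$ modulo one for some $1\le\ell\le|J|/(2m)$.

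By (G2) again, there are at least $cn$ integers $k$ in the first half of $J$ such that both $kt_1$ and $kt_2$ lie in the middle third of $\mathcal G$. For each of them, the $m$-th difference of $(z_{k+i\ell})_{0\le i\le m}$ has modulus between $\frac12c_1|\xi_1|\theta^m$ and $2^{m+1}c_2|\xi_1|\theta^m$. Since $|\xi|\theta^m=\theta_0^m\min(|\xi|,1)$, this modulus is at most $1/2$ if $\theta_0$ is small. Summing \eqref{eq.diff} over these $k$ gives \eqref{eq.cramer}, because each term is used at most $m+1$ times.

Now add to $(S_J(t_i))_i$ an independent Gaussian vector with covariance $n^{-2A-2}\mathrm{Id}$. By \eqref{eq.cf} and \eqref{eq.cramer}, the Fourier transform of the sum is bounded by $\exp(-cn\min(|\xi|^2,1))$ for $|\xi|\le n^{A+2}/b$. Beyond this range, the Gaussian factor has an exponentially small integral. By (G2) and $\int f=0$, the covariance matrix of $|J|^{-1/2}(S_J(t_i))_i$ tends to $\sigma^2\mathrm{Id}$, so Lindeberg's theorem applies. Fourier inversion and dominated convergence then show that the smoothed vector has density $\prod_i\gamma_{\sigma^2|J|}(y_i)+o(n^{-D/2})$, uniformly. The added noise is smaller than $n^{-A}$ outside an event of exponentially small probability, and by the case $D=1$ the smoothed coordinates have bounded densities. Removing the noise therefore changes the probability of a box by $O(n^{-A})$.

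If $\mu$ has a bounded density, then $\varphi\in L^2$ and $|\varphi(x)|\le\exp(-c\min(x^2,1))$ on $\R$. As $|f(kt)|\ge c$ for at least $cn$ indices $k\in J$, Fourier inversion applies without smoothing.
\end{proof}

\subsection{Estimates near rationals with small denominator}

If $t$ is not generic, it can be written as
\begin{equation}\label{eq.major}
t=\frac pq+\frac un,\qquad\gcd(p,q)=1,\quad q\le n^\eps,\quad|u|\le\frac{n^\eps}q .
\end{equation}
If moreover $t\in I$, where $I$ is disjoint from a finite set $\cE$, then $p/q\notin\cE$ for large $n$.

\begin{lma}\label{lem.rational}
Assume $(\mathrm C_\beta)$ and fix an integer $A\geq1$. There are $\eps_1>0$ and a finite set $\cE$ of rationals, empty if $f$ is non-flat and non-zero at the origin, such that the following holds for $\eps\le\eps_1\beta/6$. Set $Y:=n^{-\eps_1}$.
\begin{enumerate}[label=\roman*)]
\item If $t$ satisfies \eqref{eq.major} with $p/q\notin\cE$ and $|u|\ge Y$, there are disjoint sets $J_1,J_2$ such that $\cQ(S_{J_i}(t),\delta)\le C(\delta+n^{-A})$ for all $\delta\ge0$.
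\item With probability tending to one, $S_n$ has no zero in the union $\mathcal C$ of the intervals $\{|t-p/q|\le2Y/n\}$, over the reduced fractions $p/q\in[0,1]\setminus\cE$ with $q\le n^\eps$.
\item If $\mu$ has a bounded density, then i) holds without the restriction $|u|\ge Y$ and without the term $n^{-A}$.
\end{enumerate}
\end{lma}

\begin{proof}
Let $m:=2A+2$. There is an interval on which $|f|$ is bounded below, and one on which $|f^{(m)}|$ is bounded above and below. For $q$ larger than some $q_0$, the set $\frac1q\Z$ meets the middle third of both. Let $\cE$ consist of the fractions in $[0,1]$ with denominator at most $q_0$, except if $f$ is non-flat and non-zero at the origin, in which case $\cE:=\emptyset$. In both cases, for $p/q\notin\cE$, there are $x_*,x_0\in\frac1q\Z$ such that
\[
|f(x_*)|\ge c,\qquad |y|^K\le|f^{(m)}(x_0+y)|\le|y|^{-K}\quad\text{for }0<|y|\le c,
\]
where $c$ and $K$ do not depend on $q$.

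i) Let $J_i$ be the set of $k\geq1$ such that $kp/q\equiv x_0$ modulo one and $|ku/n|\in(2^{-i}Y,2^{1-i}Y]$. These indices are at most $n$, because $|u|\ge Y$. For $k\in J_i$ we have $kt\equiv x_0+ku/n$. The numbers $ku/n$ form an arithmetic progression with step $\omega=qu/n$, where $|\omega|\le n^{\eps-1}$, and with at least $cYn^{1-\eps}$ terms.

For $|\xi|\le bn^A$, set $\theta_*:=Y^{K+1}\min(1,|\xi|^{-1/m})\ge Y^{K+1}n^{-1/2}$. If $\eps_1$ is small, then $\theta_*\ge|\omega|$, so $\omega$ has a multiple $\theta$ with $\theta_*\le|\theta|\le2\theta_*$. Since $\theta=o(Y)$, at least half of the terms of the progression start an $m$-th difference of step $\theta$ within it. The corresponding difference of $\xi f$ has modulus between $|\xi|\theta_*^m(Y/4)^K$ and $|\xi|(2\theta_*)^m(Y/4)^{-K}\le1/2$. By \eqref{eq.diff},
\[
\sum_{k\in J_i}\|\xi f(kt)\|^2\ge c\,n^{1-\eps}\,Y^{1+2K+2m(K+1)}\min(\xi^2,1)\ge\sqrt n\,\min(\xi^2,1)
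\]
if $\eps_1$ is small enough. It remains to apply \eqref{eq.esseen}.

ii) At least $\lfloor n/q\rfloor$ indices satisfy $kp/q\equiv x_*$. By \eqref{eq.KR}, the probability that $|S_n(p/q)|\le\sqrt n\,Y^{\beta/2}$ is at most $C\sqrt q\,Y^{\beta/2}$. On the other hand,
\[
\E\sup_{|u|\le2Y}|S_n(p/q+u/n)-S_n(p/q)|\le C\sqrt n\,Y^\beta.
\]
To see this, symmetrize by inserting independent signs. Given $a$, the resulting process is sub-Gaussian for the metric $C|a|\,|u-u'|^\beta$, and Dudley's entropy bound applies \cite{BLM13}. By Markov's inequality, each interval contains a zero with probability at most $C\sqrt q\,Y^{\beta/2}$. The sum over all fractions is $O(n^{5\eps/2-\eps_1\beta/2})=o(1)$.

iii) Take $J_1=\{k\}$ and $J_2=\{k+q\}$, where $1\le k\le q$ and $kp/q\equiv x_*$. Both $kt$ and $(k+q)t$ are within $o(1)$ of $x_*$, so $S_{J_1}(t)$ and $S_{J_2}(t)$ have bounded densities.
\end{proof}

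\section{Universality for $C^2$ wave forms}\label{sec.C2}

This section proves Theorem \ref{thm.C2}. The idea is to subdivide $I$ down to a scale which is adapted, at each point, to the available anti-concentration.

\step{1}{a small ball estimate at every point}
By Dirichlet's theorem, for each $t$ there is a smallest $q=q(t)\le n/10$ such that $|qt-p|\le10/n$ for some integer $p$, and then $\gcd(p,q)=1$. We claim that for $t\in I$ there are disjoint sets $J_1,J_2$ with
\begin{equation}\label{eq.sbC2}
\cQ(S_{J_i}(t),\delta)\le Cn^{-1/2}\big(\delta+q(t)^{-2}\big),\qquad\delta\ge0 .
\end{equation}
Let $\mathcal G$ be an interval on which $|f''|$ is bounded below, and let $q_0$ be a large constant.

Suppose first that $q\ge q_0$, and let $J_1,J_2$ be the two halves of $\{1,\dots,n\}$. For $\ell\le q$, the point $\ell t$ is within $1/q$ of $\ell p/q$. This has two consequences. Every interval $[\theta,2\theta]$ with $\theta\ge3/q$ contains $\ell t$ modulo one for some $1\le\ell\le q$. And among any $q$ consecutive multiples of $t$, at least $cq$ lie in the middle third of $\mathcal G$, so this happens for at least $cn$ indices $k$ with $k,k+2q\in J_i$. Take $\theta=\theta_0\min(1,|\xi|^{-1/2})$ with $\theta_0$ small; this is at least $3/q$ for $|\xi|\le cq^2$. Applying \eqref{eq.diff} with $m=2$ to the indices $k,k+\ell,k+2\ell$ gives
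\[
\sum_{k\in J_i}\|\xi f(kt)\|^2\ge cn\min(\xi^2,1)\qquad\text{for }|\xi|\le cq^2,
\]
and \eqref{eq.sbC2} follows from \eqref{eq.esseen}.

If $q<q_0$, then $p/q\notin\cE$ for large $n$. Hence $|f(kt)|\ge c$ for all $k\le cn$ in some residue class modulo $q$. Split these indices into two halves and use \eqref{eq.KR}.

\step{2}{reduction to sign changes on a grid}
Fix $\tau>0$ and divide $I$ into $\lceil n|I|/\tau\rceil$ equal \emph{initial} cells, of length $h_0\sim\tau/n$. For a closed cell $\mathsf c$ of length $h$, let $q_{\mathsf c}:=\max_{t\in\mathsf c}q(t)$. We split $\mathsf c$ into two halves if $hq_{\mathsf c}>n^{-5/4}$, we call it \emph{terminal} otherwise, and we iterate. This procedure is deterministic and finite, and all initial cells are split.

Call a cell \emph{multiple} if it contains two zeros of $S_n$, or a common zero of $S_n$ and $S_n'$. On a multiple cell, $|S_n|\le h\int_{\mathsf c}|S_n''|$. The right-hand side is a seminorm of $a$, with mean at most $Ch^2n^{5/2}$. We apply Lemma \ref{lem.split} and \eqref{eq.sbC2} at a point where $q(t)=q_{\mathsf c}$. For a split cell we have $q_{\mathsf c}^{-2}<h^2n^{5/2}$, and so
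\begin{equation}\label{eq.mult}
\P(\mathsf c\text{ is multiple})\le Ch^2n^2 .
\end{equation}
This bound extends to terminal cells, since the parent of a multiple cell is multiple. A terminal cell satisfies $h\le n^{-5/4}/q(t)$ at each of its points, and the set $\{t\in[0,1]:q(t)=q\}$ has measure $O(1/n)$. Therefore
\[
\P(\text{some terminal cell is multiple})\le Cn^{3/4}\int_0^1\frac{dt}{q(t)}\le Cn^{-1/4}\log n.
\]

Let $\one_{\mathsf c}$ be the indicator that $\mathsf c$, deprived of its right endpoint, contains a zero. If no terminal cell is multiple, then $\cN_n(I)$ is the sum of the $\one_{\mathsf c}$ over terminal cells, up to an error of one. Replacing a cell by its two halves changes such a sum by at most one, and only if the cell is multiple. Finally, if an initial cell is not multiple and $S_n$ does not vanish at its endpoints, then $\one_{\mathsf c}=1$ exactly when $S_n$ has opposite signs at these endpoints.

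Let $Z$ be the number of initial cells with such a sign change. By \eqref{eq.mult}, the expected number of multiple split cells is at most $Cn^2\sum_{l\ge0}2^{-l}h_0\le C\tau n$. By \eqref{eq.sbC2}, $S_n$ vanishes at a given point with probability $O(n^{-1/2})$. So, outside an event of probability $o(1)$, the difference $|\cN_n(I)-Z|$ is bounded by a random variable of mean at most $C\tau n+o(n)$, where $C$ does not depend on $\tau$.

\step{3}{the law of large numbers on the grid}
By (G2) and Lindeberg's theorem, uniformly in generic $t$, the vector $n^{-1/2}(S_n(t),S_n(t+h_0))$ converges to a Gaussian vector with variances $\sigma^2$ and correlation
\[
\varrho(\tau)=\frac1{\sigma^2}\int_0^1\!\!\int_\T f(x)f(x+\tau y)\,dx\,dy=1-\frac{\tau^2\|f'\|_2^2}{6\sigma^2}+o(\tau^2).
\]
Its coordinates have opposite signs with probability $\pi^{-1}\arccos\varrho(\tau)$. Since $\int f=0$, the vectors attached to a generic pair $(t,t')$ are asymptotically independent. By (G1), all but a proportion $o(1)$ of the pairs of grid points are generic. Hence $Z/n\to|I|\arccos\varrho(\tau)/(\pi\tau)$ in $L^2$. As $\tau\to0$, this limit tends to $|I|\,\|f'\|_2/(\pi\sqrt3\sigma)$, and Theorem \ref{thm.C2} follows. \qed

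\section{Asymptotics of the mean variation}\label{sec.var}

From now on $f$ satisfies $(\mathrm C_\beta)$. We set $g:=f'$, $v_n:=\sqrt n\,r_n$, and
\[
V_n(I):=\int_I\E|S_n'(t)|\,dt,\qquad \mathcal Y_n[G](t):=\sum_{k\le n}a_kk\,G(kt),
\]
so that $S_n'=\mathcal Y_n[g]$ almost everywhere. The goal of this section is the following result.

\begin{prop}\label{prop.var}
We have $0<\kappa(f,\mu)<\infty$ and $V_n(I)/v_n\to\sigma\sqrt{2\pi}\,\kappa(f,\mu)\,|I|$.
\end{prop}

\subsection{A basic inequality}

If $W$ is a window and $k\le n$, then $\int_W|G(kt)|dt\le\|G\|_1/k$ for every function $G$ on $\T$. Using the triangle inequality or the Cauchy--Schwarz inequality, we deduce that for $0<\eta\le1$, $J\subset[1,\eta n]$ and functions $G_k$ on $\T$,
\begin{equation}\label{eq.basic}
\int_W\E\Big|\sum_{k\in J}a_kk\,G_k(kt)\Big|dt\le\eta\,\min\Big(n\max_k\|G_k\|_1,\ \sqrt n\max_k\|G_k\|_2\Big).
\end{equation}
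Now $\|g\one_{d\le1/n}\|_1\le Cn^{-\beta}$ and $\|g\one_{d>1/n}\|_2\le Cr_n/n$. Hence, in all three regimes,
\begin{equation}\label{eq.window}
\int_W\E|S_J'(t)|\,dt\le C\eta\,\frac{v_n}n\qquad\text{for }J\subset[1,\eta n].
\end{equation}

\subsection{The universal regimes}

\begin{proof}[Proof of Proposition \ref{prop.var} for $\beta\ge1/2$]
Let $\beta>1/2$, so that $g\in L^2$. If $G$ is continuous and $t$ is irrational, then $n^{-3}\sum_{k\le n}k^2G(kt)^2\to\|G\|_2^2/3$. By \eqref{eq.khin} and bounded convergence,
\[
n^{-3/2}\int_I\E|\mathcal Y_n[G]|\longrightarrow|I|\sqrt{\frac2{3\pi}}\,\|G\|_2 .
\]
By \eqref{eq.basic} and density, this extends to $G=g$.

Now let $\beta=1/2$ and $\rho:=n^{-1}\log^3n$. Fix a small $y_0>0$, define $G_n(x_i\pm y):=c_i^\pm y^{-1/2}$ for $\rho\le y\le y_0$, and set $G_n:=0$ elsewhere. Then $\|G_n\|_2^2\sim\Theta\log n$. The function $g-G_n$ has $L^1$ norm $O(n^{-1/2})$ on $\{d\le1/n\}$, and by c) it has $L^2$ norm $o(\sqrt{\log n})$ on the complement. By \eqref{eq.basic}, we may replace $g$ by $G_n$.

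The supremum and the total variation of $G_n^2$ are $O(1/\rho)$. The inequalities of Koksma and Erd\H os--Tur\'an \cite{KN74} give, for all $k\le n$,
\[
\Big|\sum_{j\le k}G_n(jt)^2-k\|G_n\|_2^2\Big|\le\frac C\rho\Big(1+\sum_{p\le n}\frac1p\min\big(n,\|pt\|^{-1}\big)\Big).
\]
The integral of the right-hand side over $t$ is $O(\rho^{-1}\log^2n)=o(n)$. By partial summation,
\[
\frac1{n^3\log n}\sum_{k\le n}k^2G_n(kt)^2\longrightarrow\frac\Theta3\quad\text{in }L^1(\T).
\]
Each term of the sum is $O(n^2/\rho)=o(n^3\log n)$. So \eqref{eq.khin} yields $V_n(I)/v_n\to|I|\sqrt{2\Theta/(3\pi)}$.
\end{proof}

\subsection{The non-universal regime}

\begin{proof}[Proof of Proposition \ref{prop.var} for $\beta<1/2$]
For a family $\phi=(\phi_i)_{i\le s}$ of functions on $\R$, let $\Xi[\phi]$ be defined by \eqref{eq.Xi} with $\phi_i$ in place of $\psi_i$.

\step{1}{Farey coordinates}
Let $p/q\le t<p'/q'$ be consecutive Farey fractions of order $n$, so that $p'q-pq'=1$. Set
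\begin{equation}\label{eq.coord}
u=\frac qn,\qquad u'=\frac{q'}n,\qquad w=qq'\Big(t-\frac pq\Big),\qquad\zeta=q\mathbf x,\qquad\zeta'=q'\mathbf x .
\end{equation}
The linear map $(k,z)\mapsto(n(kt-z),k/n)$ sends $(q,p)$ to $\mathbf v$ and $(q',p')$ to $\mathbf v'$. Moreover, $(0,x_i)=-q'x_i(q,p)+qx_i(q',p')$. Therefore
\begin{equation}\label{eq.lattice}
\big\{\big(n(kt-j-x_i),\,k/n\big):\ k,j\in\Z\big\}
\end{equation}
is exactly the affine lattice $\Lambda_i$ built from the data \eqref{eq.coord}. By Lemma \ref{lem.farey}, if $t$ is uniform in $I$, these data converge in law to the random variables used in \eqref{eq.Xi}.

\step{2}{the limit series}
Let $F\ge0$ be continuous with compact support in $\R\times(0,\infty)$. The sum of $F$ over the set \eqref{eq.lattice} has integral $n^{-1}\sum_k\int F(x,k/n)dx$ over $t\in[0,1]$, which tends to $\int F$. By Fatou's lemma, the intensity measure of the limit $\Lambda_i$ on the upper half-plane is at most the Lebesgue measure. Consequently,
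\begin{equation}\label{eq.Xibound}
\E|\Xi[\phi]|\le\sum_i\min\big(\E|a_1|\,\|\phi_i\|_1,\ \|\phi_i\|_2\big).
\end{equation}
Each $\psi_i$ is integrable near zero, and square integrable at infinity because $\beta<1/2$. So the weights $y\psi_i(x)$ in \eqref{eq.Xi} are almost surely square summable, and the series converges in $L^1$.

These weights are not all zero. Indeed, since $0<u\le1$, each row $(\Z-\zeta_i')\mathbf v+(\ell+\zeta_i)\mathbf v'$ meets the strip $0<y\le1$. It does so at a point where $wy/u'-ux=\ell+\zeta_i$, so $\Lambda_i$ has points in the strip on both sides of the vertical axis. By \eqref{eq.khin}, we get $0<\E|\Xi|<\infty$.

\step{3}{truncation}
Let $\phi_i$ be the product of $\psi_i$ and a continuous cut-off with values in $[0,1]$, equal to one for $1/R\le|x|\le R$ and vanishing outside $1/(2R)\le|x|\le2R$. Put
\[
G_n(x):=n^{1-\beta}\sum_{i\le s}\sum_{j\in\Z}\phi_i\big(n(x-j-x_i)\big).
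\]
The function $g-G_n$ has $L^1$ norm $O((Rn)^{-\beta})$ on $\{d\le1/(Rn)\}$, and $L^2$ norm $O((R/n)^{\beta-1/2})$ on $\{d\ge R/n\}$. By c), its $L^1$ norm on the remaining set is $o(n^{-\beta})$. By \eqref{eq.basic} and \eqref{eq.Xibound},
\begin{equation}\label{eq.trunc}
\limsup_{n\to\infty}\ n^{\beta-2}\int_0^1\E\big|S_n'-\mathcal Y_n[G_n]\big|+\E\big|\Xi-\Xi[\phi]\big|\le C\big(R^{-\beta}+R^{\beta-1/2}\big).
\end{equation}

\step{4}{passing to the limit}
We have
\[
n^{\beta-2}\mathcal Y_n[G_n](t)=\sum_{k\le n}\sum_{i,j}a_k\,\frac kn\,\phi_i\big(n(kt-j-x_i)\big).
\]
For large $n$, each $k$ contributes at most one non-zero term, so distinct terms carry independent coefficients. Thus $n^{\beta-2}\E|\mathcal Y_n[G_n](t)|$ is the value at the data \eqref{eq.coord} of the function
\[
\Phi(u,u',w,\zeta,\zeta'):=\E\big[\,|\Xi[\phi]|\ \big|\ u,u',w,\zeta,\zeta'\big].
\]
This function is continuous except where some $\Lambda_i$ meets the line $y=1$. For fixed $(\zeta,\zeta')$, that condition confines $(u,u')$ to countably many lines, so it is negligible for the limit law. Moreover, $\int_0^1\Phi^2dt\le n^{2\beta-1}\|G_n\|_2^2=O(1)$, which gives uniform integrability. Hence $n^{\beta-2}\int_I\E|\mathcal Y_n[G_n]|\to|I|\,\E|\Xi[\phi]|$. We conclude by letting $R\to\infty$ in \eqref{eq.trunc}.
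\end{proof}

\subsection{Discretization of the variation}

A \emph{grid} of mesh $h$ is a division of $I$ into cells $[t_j,t_{j+1}]$ of equal length $h$. We write $\Delta_jF:=F(t_{j+1})-F(t_j)$. Clearly $\sum_j\E|\Delta_jS_n|\le V_n(I)$.

\begin{lma}\label{lem.coarse}
For every $\tau>0$ there is $\vartheta\in(0,1/2]$ such that, for $n$ large, every grid of mesh $h\le n^{\vartheta-1}/r_n$ satisfies $\sum_j\E|\Delta_jS_n|\ge V_n(I)-\tau v_n$.
\end{lma}

\begin{proof}
Comparing $S_n'$ with its mean value on each cell, we get
\[
V_n(I)-\sum_j\E|\Delta_jS_n|\le2\sup_{|h'|\le h}\int_0^1\E|S_n'(t+h')-S_n'(t)|\,dt .
\]
We apply \eqref{eq.basic} with $G_k:=g(\cdot+kh')-g$, where $|kh'|\le y:=n^\vartheta/r_n$. By b), we have $|G_k|\le Cy\,d^{\beta-2}$ on $\{d>2y\}$.

If $\beta>1/2$, take $\vartheta=1/2$. Then $\max_k\|G_k\|_2\to0$, by continuity of translations in $L^2$.

If $\beta<1/2$, take $\vartheta=(1/2-\beta)/2$, so that $y=n^{-1-\vartheta}$, and let $\rho:=n^{-1-\vartheta/2}$. Then $\|G_k\one_{d\le\rho}\|_1\le C\rho^\beta=o(n^{-\beta})$ and $\|G_k\one_{d>\rho}\|_2\le Cy\rho^{\beta-3/2}=o(n^{1/2-\beta})$. In these two cases the error is $o(v_n)$.

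If $\beta=1/2$, then $\|G_k\one_{d>2y}\|_2=O(1)$. On $\{d\le2y\}$, we bound the two terms of $G_k$ separately, using $\|g\one_{d\le1/n}\|_1=O(n^{-1/2})$ and $\|g\one_{1/n<d\le3y}\|_2^2\le C(1+\vartheta\log n)$. The error is at most $(C\sqrt\vartheta+o(1))v_n$, and we take $\vartheta$ small.
\end{proof}

\section{From the variation to the number of zeros}\label{sec.zeros}

We first count sign changes on a grid. A moderately fine grid will give the lower bound in \eqref{eq.rice}, and a very fine one the upper bound.

\subsection{Sign changes on a grid}

A cell is \emph{good} if both its endpoints are generic, and \emph{bad} otherwise. Let
\[
Z:=\operatorname{Card}\{\text{good cells with }S_n(t_j)S_n(t_{j+1})<0\},\qquad M_n:=\frac1{\sigma\sqrt{2\pi n}}\sum_{\text{all }j}\E|\Delta_jS_n|.
\]

\begin{prop}\label{prop.grid}
Fix $B>3/2$. The following holds uniformly over grids with $n^{-B}\le h\le n^{-3/2}$.
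\begin{enumerate}[label=\roman*)]
\item $\E Z=M_n+o(r_n)$.
\item If moreover $n^{3\eps-1}/h=o(r_n)$, then $\E|Z-M_n|=o(r_n)$.
\end{enumerate}
If $\mu$ has a bounded density, then i) holds uniformly over all grids with $h\le n^{-3/2}$.
\end{prop}

\begin{proof}
Fix $0<\eta\le1/2$. Let $J:=\{1,\dots,\lfloor\eta n\rfloor\}$, $R:=S_n-S_J$, and let $\mathcal F$ be the $\sigma$-field generated by $(a_k)_{k\notin J}$. The low frequency part $S_J$ contributes little to the increments, but it will smooth out the values of the signal. Sums over $i$ or $j$ run over the good cells. We use Proposition \ref{prop.llt} with $A=2B+1$, so that the terms $O(n^{-A})$ add up to $o(1)$, even over pairs of cells. In the case of a bounded density these terms are absent from Steps 1 to 4, where no lower bound on $h$ is then needed.

\step{1}{freezing the low frequencies on each cell}
Let $U_j$ be the open interval between $R(t_j)$ and $R(t_{j+1})$, and set
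\[
\chi_j:=\one\{-S_J(t_j)\in U_j\},\qquad Z':=\sum_j\chi_j .
\]
Thus $\chi_j$ is the indicator that $S_n(t_j)$ and $S_J(t_j)+R(t_{j+1})$ have opposite signs. It can differ from the indicator of $S_n(t_j)S_n(t_{j+1})<0$ only if $|S_J(t_j)+R(t_{j+1})|\le|\Delta_jS_J|$. Condition on $(a_k)_{k\in J}$ and apply Proposition \ref{prop.llt} to $R(t_{j+1})$. With \eqref{eq.window}, this gives
\begin{equation}\label{eq.ZZ}
\E|Z-Z'|\le Cn^{-1/2}\sum_j\E|\Delta_jS_J|+o(1)\le C\eta\,r_n+o(1),
\end{equation}
where $C$ does not depend on $\eta$.

\step{2}{the conditional mean}
Introduce the vectors
\[
\mathbf f_j:=n^{-1/2}\big(f(kt_j)\big)_{k\notin J},\qquad\mathbf d_j:=\big(f(kt_{j+1})-f(kt_j)\big)_{k\notin J},
\]
so that $X_j:=R(t_j)/\sqrt n=\langle a,\mathbf f_j\rangle$ and $\Delta_jR=\langle a,\mathbf d_j\rangle$. By \eqref{eq.khin} and \eqref{eq.window}, the measure $\nu$ on the good cells defined by $\nu(j):=|\mathbf d_j|/v_n$ has total mass $O(1)$, and gives mass $O(1/n)$ to the cells starting in any given window. Since $f$ is $\beta$-H\"older, $|\mathbf d_j|\le C\sqrt n(nh)^\beta=o(\sqrt n)$, whence
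\begin{equation}\label{eq.squares}
\sum_j|\mathbf d_j|^2=o(\sqrt n\,v_n).
\end{equation}
Let $\Gamma:=\sum_j|\Delta_jR|$, which has $L^2$ norm $O(v_n)$. Proposition \ref{prop.llt}, applied to $S_J(t_j)$, yields
\[
\E[Z'|\mathcal F]=\sum_j\int_{U_j}\gamma_{\sigma^2|J|}+o(n^{-1/2})\,\Gamma+o(1).
\]
The Lipschitz constant of $\gamma_{\sigma^2|J|}$ is $O(1/n)$. By \eqref{eq.squares}, we obtain
\begin{equation}\label{eq.condmean}
\E[Z'|\mathcal F]=n^{-1/2}\sum_j\gamma_{\eta\sigma^2}(X_j)\,|\Delta_jR|+o(r_n)\quad\text{in }L^1 .
\end{equation}

\step{3}{decoupling values and increments}
By (G2), $|\mathbf f_j|^2\to(1-\eta)\sigma^2$ uniformly. The function $\phi:=\gamma_{\eta\sigma^2}-\gamma_{\sigma^2}(0)$ is centered under the Gaussian law with this variance. We claim that
\begin{equation}\label{eq.decouple}
\E\Big(\sum_j\phi(X_j)|\Delta_jR|\Big)^2=o(v_n^2).
\end{equation}
Set $\hat{\mathbf d}_j:=\mathbf d_j/|\mathbf d_j|$, discarding the cells where $\mathbf d_j=0$. The left-hand side is $v_n^2$ times the integral, against $\nu\otimes\nu$, of the bounded function
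\[
(i,j)\longmapsto\E\big[\phi(X_i)\phi(X_j)\,|\langle a,\hat{\mathbf d}_i\rangle\langle a,\hat{\mathbf d}_j\rangle|\big].
\]
By Lemma \ref{lem.indep}, it suffices to show that $\langle\mathbf f_i,\mathbf f_j\rangle$, $\langle\mathbf f_i,\hat{\mathbf d}_j\rangle$ and $\langle\mathbf f_i,\hat{\mathbf d}_i\rangle$ tend to zero in $L^1(\nu\otimes\nu)$.

The first product tends to zero uniformly over generic pairs $(t_i,t_j)$ by (G2), and the other pairs have mass $O(n^{3\eps-1})$ by (G1). For the second one, let $z$ be a unit vector and let $s_i$ be the sign of $\langle\mathbf f_i,z\rangle$. Then
\[
\int|\langle\mathbf f_i,z\rangle|\,d\nu(i)\le\Big|\int s_i\mathbf f_i\,d\nu(i)\Big|\le\Big(\iint|\langle\mathbf f_i,\mathbf f_j\rangle|\,d\nu(i)d\nu(j)\Big)^{1/2}\to0,
\]
uniformly in $z$. For the third one, let $H(t):=\sum_{k\notin J}f(kt)^2$, so that $2\sqrt n\langle\mathbf f_i,\mathbf d_i\rangle=\Delta_iH-|\mathbf d_i|^2$. In view of \eqref{eq.squares}, and since $\sqrt n\,v_n\ge n^2$, it is enough to check that
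\[
\int_0^1|H'|=\int_0^1\Big|\sum_{k\notin J}k\,(f^2)'(kt)\Big|dt=o(n^2).
\]
If $(f^2)'$ is replaced by a trigonometric polynomial of mean zero, this integral is $O(n^{3/2})$ by orthogonality. As $(f^2)'$ is integrable with mean zero, it is a limit in $L^1$ of such polynomials. This proves \eqref{eq.decouple}.

\step{4}{concentration of the variation}
We show that $\operatorname{Var}\Gamma=o(n^3)$. As a function of the coefficients, $\Gamma$ is convex. It has a subgradient with coordinates $\partial_k=k\int_0^1\mathsf s(t)g(kt)\,dt$ for $k\notin J$, where $\mathsf s$ is a random function bounded by one. In particular $|\partial_k|\le n\|g\|_1$. If $G$ is a trigonometric polynomial of mean zero, Bessel's inequality gives $\sum_k|\int\mathsf s(t)G(kt)dt|^2\le C_G$. Hence
\[
\sum_k\partial_k^2\le2C_Gn^2+2n^3\|g-G\|_1^2,
\]
so that $\sum_k\partial_k^2=o(n^3)$, uniformly in $\mathsf s$. Let $(a_k')$ be an independent copy of $(a_k)$. The Efron--Stein inequality \cite{BLM13} and convexity give, for every $L>0$,
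\[
\operatorname{Var}\Gamma\le\sum_k\E\big[\partial_k^2(a_k-a_k')^2\big]\le L^2o(n^3)+n^3\|g\|_1^2\,\E\big[(a_1-a_1')^2\one_{|a_1-a_1'|>L}\big],
\]
which proves the claim. Since $v_n\ge n^{3/2}$, we get $\Gamma=\E\Gamma+o(v_n)$ in $L^2$.

By \eqref{eq.window} and (G1), $\E\Gamma$ differs from $\sum_{\text{all }j}\E|\Delta_jS_n|$ by at most $C\eta v_n+O(n^{2\eps-1}v_n)$. Together with \eqref{eq.condmean} and \eqref{eq.decouple}, this shows that
\begin{equation}\label{eq.condfinal}
\E\big|\E[Z'|\mathcal F]-M_n\big|\le C\eta\,r_n+o(r_n),
\end{equation}
where $C$ does not depend on $\eta$. Point i) follows from \eqref{eq.ZZ} and \eqref{eq.condfinal}, on letting $n\to\infty$ and then $\eta\to0$.

\step{5}{the conditional variance}
If $(t_i,t_j)$ is generic, Proposition \ref{prop.llt} with $D=1$ and $D=2$ gives
\[
|\operatorname{Cov}(\chi_i,\chi_j|\mathcal F)|\le o(n^{-1})\,|\Delta_iR|\,|\Delta_jR|+O(n^{-A}).
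\]
By (G1), for each $i$ there are $O(n^{3\eps-1}/h)$ other indices $j$, and for these we bound the covariance by $\E[\chi_i|\mathcal F]$. Therefore
\[
\E\operatorname{Var}(Z'|\mathcal F)\le o(n^{-1})\,\E\Gamma^2+O(n^{3\eps-1}/h)\,\E Z'+o(1).
\]
We have $\E Z'=O(r_n)$ by \eqref{eq.condfinal}, so under the hypothesis of ii) the right-hand side is $o(r_n^2)$. With \eqref{eq.ZZ} and \eqref{eq.condfinal}, this proves ii).
\end{proof}

\subsection{A fine grid detects every zero}

We now fix the parameters
\[
B_1:=1+6/\beta,\qquad B_2:=2B_1+5,\qquad A:=\lceil B_2\rceil+1,
\]
and we take $\cE$ and $\eps_1$ as given by Lemma \ref{lem.rational} for this value of $A$. The interval $I$ is disjoint from $\cE$, and $\eps\le\eps_1\beta/6$.

\begin{prop}\label{prop.upper}
There are random variables $\widetilde Z_n\geq0$ such that
\[
\P\big(\cN_n(I)\le\widetilde Z_n\big)\to1,\qquad\limsup_{n\to\infty}\E\widetilde Z_n/r_n\le\kappa(f,\mu)|I|.
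\]
If $\mu$ has a bounded density, one can take $\widetilde Z_n=\cN_n(I)$.
\end{prop}

\begin{proof}
Take the grid of mesh $h=|I|/\lceil n^{B_2}\rceil$. Let $\mathcal K$ be the set of cells which are not contained in the set $\mathcal C$ of Lemma \ref{lem.rational}. With probability tending to one, the other cells contain no zero. An endpoint $t$ of a cell of $\mathcal K$ is either generic, or of the form \eqref{eq.major} with $|u|\ge Y$. In both cases,
\begin{equation}\label{eq.sb}
\P(|S_n(t)|\le\delta)\le C(\delta+n^{-A}).
\end{equation}

Let $\mathcal S$ be the set of the $O(n^2)$ times $t\in[0,1]$ such that $kt\in\Sigma$ for some $k\le n$, and let $\rho:=n^{-B_1}$. With probability at least $1-1/n$, we have $\sum_k|a_k|\le n^2$. On this event,
\[
|S_n(t)-S_n(t')|\le Cn^{-4}\ \text{ if }|t-t'|\le3\rho,\qquad|S_n''(t)|\le C_0n^4\rho^{-2}\ \text{ if }\operatorname{dist}(t,\mathcal S)\ge\rho,
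\]
where distances are taken in $\T$.

For each point of $\mathcal S$ lying within $\rho$ of a cell of $\mathcal K$, select an endpoint of one such cell. By \eqref{eq.sb}, with probability $1-O(1/n)$ we have $|S_n|>n^{-3}$ at all selected points. Then no cell of $\mathcal K$ within distance $\rho$ of $\mathcal S$ contains a zero.

By \eqref{eq.sb} again, we have $|S_n|>C_0h^2n^4\rho^{-2}$ at all endpoints of cells of $\mathcal K$, except with probability $O(hn^4\rho^{-2}+n^{-A}/h)=O(1/n)$. Now if one of the remaining cells contained two zeros or a double zero, we would have $|S_n|\le h^2\sup|S_n''|$ on that cell. So each cell of $\mathcal K$ contains at most one zero, which is simple and interior.

Thus, with probability tending to one, $\cN_n(I)\le\widetilde Z_n:=Z+Z_{\rm bad}$, where $Z_{\rm bad}$ counts the bad cells of $\mathcal K$ with a sign change. Such a sign change implies $|S_n(t)|\le|\Delta_jS_n|$ at a non-generic endpoint $t$. By Lemma \ref{lem.split} and Lemma \ref{lem.rational} i), this has probability at most $C(\E|\Delta_jS_n|+n^{-A})$. By (G1) and \eqref{eq.window},
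\[
\E Z_{\rm bad}\le Cn^{2\eps-1}v_n+o(1)=o(r_n).
\]
Finally, Proposition \ref{prop.grid} i) gives $\E Z\le V_n(I)/(\sigma\sqrt{2\pi n})+o(r_n)$, and Proposition \ref{prop.var} concludes.

Suppose now that $\mu$ has a bounded density, and fix $n$ large. By Proposition \ref{prop.llt} and Lemma \ref{lem.rational} iii), the density of $S_n(t)$ is bounded uniformly in $t\in I$. So almost surely $S_n$ vanishes neither on $\mathcal S\cap I$ nor at the points of any grid. By Bulinskaya's lemma \cite{AW09}, which states that a $C^1$ process with uniformly bounded one-dimensional densities has almost surely no double zero, all zeros of $S_n$ in $I$ are simple. They are thus finitely many, and $\cN_n(I)$ is the limit as $h\to0$ of the number of cells with a sign change. The above bounds on the good cells and on the bad cells, now all of them, hold uniformly as $h\to0$. Fatou's lemma then gives the required bound on $\E\cN_n(I)$.
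\end{proof}

\subsection{End of the proof of Theorem \ref{thm.main}}

Write $\kappa=\kappa(f,\mu)$. Fix $\tau>0$, take $\vartheta$ as in Lemma \ref{lem.coarse}, and choose $\eps<\min(\vartheta/3,1/10)$. The grid of mesh $h=|I|/\lceil n^{1-\vartheta}r_n\rceil$ satisfies the hypothesis of Proposition \ref{prop.grid} ii). Each cell counted by $Z$ contains a zero in its interior, so $\cN_n(I)\ge Z$. By Proposition \ref{prop.var} and Lemma \ref{lem.coarse},
\[
\P\big(\cN_n(I)/r_n\ge\kappa|I|-C\tau\big)\to1\qquad\text{for every }\tau>0 .
\]
The same lower bound then holds for the variables $\widetilde Z_n$ of Proposition \ref{prop.upper}. So the negative part of $\widetilde Z_n/r_n-\kappa|I|$, which is bounded, tends to zero in $L^1$. As $\limsup\E\widetilde Z_n/r_n\le\kappa|I|$, the positive part does too. Therefore $\widetilde Z_n/r_n\to\kappa|I|$ in $L^1$, and $\cN_n(I)/r_n\to\kappa|I|$ in probability. In the case of a bounded density we have $\widetilde Z_n=\cN_n(I)$, which gives the convergence in $L^1$. \qed

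\section{Dependence on the law of the coefficients}\label{sec.law}

\begin{proof}[Proof of Theorem \ref{thm.nonuniv}]
i) Split $\psi_i$ at $|x|=R$. By \eqref{eq.Xibound}, $\E|\Xi|\le C(\E|a_1|\,R^\beta+R^{\beta-1/2})$, and we take $R=(\E|a_1|)^{-2}$. A centered law of variance one can have an arbitrarily small first absolute moment, so the infimum is zero.

ii) We may assume $M\ge2$. Consider
\[
\varphi(\xi):=e^{-\xi^2/2}+\tau\,\xi^{2M}e^{-\xi^2/4}.
\]
Its inverse Fourier transform is $\gamma_1(x)+\tau P(x)e^{-x^2}$ for some real even polynomial $P$. For $\tau>0$ small, this is a probability density, with the same moments as $\mu_{\rm G}$ up to order $2M-1$. Given the lattices, the characteristic function of $\Xi$ is $\prod\varphi(\xi z)$, where $z$ runs over the weights in \eqref{eq.Xi}. We saw that $0<\sum z^2<\infty$ almost surely. So for every $\xi\ne0$ this product is strictly larger than its Gaussian counterpart $\prod e^{-\xi^2z^2/2}$. The conclusion follows from the identity $\E|X|=\frac2\pi\int_0^\infty(1-\E\cos\xi X)\,\xi^{-2}d\xi$.

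For the last assertion, fix $\beta<1/2$ and let $\alpha:=1/(1-\beta)\in(1,2)$. Choose $x_1,x_2,\dots$ such that $1,x_1,x_2,\dots$ are linearly independent over $\mathbb Q$. Let $f_s$ be the function $\beta^{-1}\pi^{-\beta}\sum_{i\le s}|\sin\pi(x-x_i)|^\beta$ minus its mean, and let $\Xi_s$ be the associated series. Here $\psi_i(x)=\psi(x):=\operatorname{sgn}(x)|x|^{\beta-1}$, and by \eqref{eq.lambda} below $\lambda$ is the uniform law. So, given $(u,u',w)$, the $\Lambda_i$ are independent uniform translates of one unimodular lattice, and
\[
s^{\beta-1}\Xi_s=\sum_{i\le s}\ \sum_{\substack{(x,y)\in\Lambda_i\\0<y\le1}}a_{i,x,y}\,y\,\psi(sx).
\]
Almost surely, this lattice has no non-zero vertical vector. For fixed $R$ and large $s$, each $\Lambda_i$ then has at most one point in $[-R/s,R/s]\times(0,1]$. This point is present with probability $2R/s$, and is uniformly distributed. Therefore the process of all the points $(sx,y)$, which has unit intensity, converges to a Poisson process of unit intensity on $\R\times(0,1]$.

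As in \eqref{eq.trunc}, truncating $\psi$ costs $O(R^{-\beta}+R^{\beta-1/2})$ in $L^1$, uniformly in $s$, and the truncated sums are bounded in $L^2$. It follows that $s^{\beta-1}\E|\Xi_s|\to\E|\Xi_\infty|$, where $\Xi_\infty$ is the same sum over the Poisson process. Its characteristic function is
\[
\exp\Big(-2\int_0^1\!\!\int_0^\infty\E\big[1-\cos(\xi a_1yx^{\beta-1})\big]dx\,dy\Big)=\exp\big(-C_\beta\,\E|a_1|^\alpha\,|\xi|^\alpha\big).
\]
Hence $\E|\Xi_\infty|=C'_\beta(\E|a_1|^\alpha)^{1/\alpha}$, with $0<C_\beta'<\infty$ independent of $\mu$. The constants $\kappa(f,\mu)$ thus determine $\E|a_1|^\alpha$ for all $\alpha\in(1,2)$. By analytic continuation and uniqueness of the Mellin transform, they determine the law of $|a_1|$.
\end{proof}

\appendix
\section{Two technical lemmas}\label{app}

\subsection{Equidistribution of the Farey coordinates}

\begin{lma}\label{lem.farey}
The limit law $\lambda$ exists. If $t$ is uniform in $I$, the data \eqref{eq.coord} converge in law to the random variables $(u,u',w,\zeta,\zeta')$ used in \eqref{eq.Xi}.
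\end{lma}

\begin{proof}
Let $\mathcal R\subset[0,1]^2$ be a rectangle, let $\mathbf m,\mathbf m'\in\Z^s$, and set $\alpha:=\mathbf m\cdot\mathbf x$ and $\alpha':=\mathbf m'\cdot\mathbf x$. Denote the M\"obius function by $\operatorname{Mob}$. By M\"obius inversion and dominated convergence,
\begin{equation}\label{eq.lambda}
\frac1{n^2}\sum_{\substack{(q,q')\in n\mathcal R\\\gcd(q,q')=1}}e(\alpha q+\alpha'q')\longrightarrow|\mathcal R|\sum_{\ell\ge1}\frac{\operatorname{Mob}(\ell)}{\ell^2}\,\one\{\ell\alpha\in\Z,\ \ell\alpha'\in\Z\}.
\end{equation}
The case $\mathcal R=[0,1]^2$ shows that $\lambda$ exists, and that the right-hand side equals $\frac6{\pi^2}|\mathcal R|\,\widehat\lambda(\mathbf m,\mathbf m')$.

The map $(p/q,p'/q')\mapsto(q,q')$ is a bijection from the pairs of consecutive Farey fractions of order $n$ in $[0,1]$ onto the coprime pairs in $n\mathcal T$, and $pq'\equiv-1$ modulo $q$. Let $l\ne0$ be a fixed integer. Weil's bound for Kloosterman sums and the completion method \cite{IK04} give
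\[
\sum_{\gcd(q',q)=1}e\Big(-l\,\frac{\overline{q'}}q+\alpha'q'\Big)=O\big(q^{1/2+o(1)}\big),
\]
where $q'$ runs over any interval of length at most $q$ and $\overline{q'}$ is its inverse modulo $q$. So, for $\mathcal R\subset\mathcal T$, inserting the factor $e(lp/q)$ in the left-hand side of \eqref{eq.lambda} makes it tend to zero. By Weyl's criterion, the measures
\[
\frac1{n^2}\sum_{p/q<p'/q'}\delta_{(p/q,\ q/n,\ q'/n,\ q\mathbf x,\ q'\mathbf x)}
\]
converge to $\frac6{\pi^2}\,\mathrm{Leb}_\T\otimes\mathrm{Leb}_{\mathcal T}\otimes\lambda$.

The interval $[p/q,p'/q')$ has length $1/(n^2uu')\le1/n$, and $w$ is uniform on it. This gives the announced convergence against continuous test functions which vanish when $\min(u,u')$ is small. Since $\int_{\mathcal T}du\,du'/(uu')=\pi^2/6$, the limit is a probability measure, and the convergence holds in law.
\end{proof}

\subsection{Asymptotic independence of linear forms}

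\begin{lma}\label{lem.indep}
Let $z,z^1,z^2,z^3$ be vectors depending on $n$, with bounded Euclidean norms, such that $|z|_\infty\to0$, $|z|^2\to v>0$, and $\langle z,z^i\rangle\to0$ for $i=1,2,3$. If $\phi$ is bounded and continuous and $\int\phi\,\gamma_v=0$, then
\[
\E\big[\phi(\langle a,z\rangle)\,\phi(\langle a,z^1\rangle)\,|\langle a,z^2\rangle\langle a,z^3\rangle|\big]\longrightarrow0 .
\]
\end{lma}

\begin{proof}
Let $y$ be a fixed linear combination of $z^1,z^2,z^3$, let $\xi\in\R$, and let $\tau>0$ be small. The set $\mathcal B:=\{k:|y_k|>\tau\}$ has $O(\tau^{-2})$ elements. So replacing $z_k$ by zero for $k\in\mathcal B$ changes $|z|^2$, $\langle z,y\rangle$ and $\prod_k\varphi(\xi z_k+y_k)$ by $o(1)$. For $k\notin\mathcal B$, we use $\log\varphi(x)=-x^2/2+o(x^2)$ as $x\to0$. Letting $n\to\infty$ and then $\tau\to0$, we find
\[
\prod_k\varphi(\xi z_k+y_k)-e^{-v\xi^2/2}\prod_k\varphi(y_k)\longrightarrow0 .
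\]
Thus, in every subsequential limit in law, $\langle a,z\rangle$ is centered Gaussian with variance $v$ and independent of $(\langle a,z^i\rangle)_{i\le3}$.

It remains to note that the variables $\langle a,y\rangle^2$, $|y|\le1$, are uniformly integrable. Indeed, $a_k$ is the sum of a bounded centered variable and of a centered variable with arbitrarily small variance. The first part of $\langle a,y\rangle$ is then bounded in $L^4$, and the second is small in $L^2$.
\end{proof}

\end{document}
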